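\documentclass[11pt]{amsart}

\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}

\title[Stochastic Volterra equations with measurable coefficients]{Weak solutions to stochastic Volterra equations\\ with general kernels and measurable coefficients}
\author{Claude}
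\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Krylov's existence theorem is extended to multi-dimensional stochastic Volterra equations: for a large class of singular kernels, the coefficients need to be continuous only where the noise degenerates. For fractional kernels with a drift of order at most one, the resulting range of exponents is sharp. For continuous coefficients, weak existence is proven without any regularity of the kernels, and the kernels that always admit continuous solutions are characterized. The main tool is an occupation estimate for Volterra processes with merely adapted volatility.
\end{abstract}

\maketitle

\noindent \textbf{Key words:} Krylov estimate, measurable coefficients, singular kernel, stochastic Volterra equation, weak existence.

\noindent \textbf{MSC 2020 Classification:} 60H20, 45D05, 60G17.

\section{Introduction}

This paper is concerned with weak solutions to the $d$-dimensional stochastic Volterra equation (SVE)
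\begin{equation}\label{eq:SVE}
  X_t = x_0(t)+ \int_0^t K_\mu(s,t)\mu(s,X_s)\dd s + \int_0^t K_\sigma(s,t) \sigma (s,X_s) \dd B_s, \quad t\in [0,T],
\end{equation}
driven by a Brownian motion $B$. For $K_\mu=K_\sigma=1$ there are two classical existence theorems. Skorokhod's requires continuous coefficients. Krylov's \cite[Theorem~2.6.1]{Kry} allows for bounded measurable coefficients, provided that $\sigma$ is uniformly elliptic.

Skorokhod's theorem has been extended to SVEs in several steps. Convolution kernels were treated by Abi Jaber, Larsson and Pulido \cite{ALP} and, including jumps, by Abi Jaber, Cuchiero, Larsson and Pulido \cite{ACLP}. Pr\"omel and Scheffels \cite[Theorem~3.3]{PS} obtained one-dimensional weak solutions when the kernels satisfy an integrated H\"older condition and $K_\sigma$ is either convolutional, or bounded and absolutely continuous. The latter restriction was removed by Abi Jaber, Alfonsi and Szulda \cite{AAS}, and by Bergerhausen and Pr\"omel \cite{BP}, who also allow for dependence on the law. Both works retain a H\"older condition on the kernels. All these results need coefficients that are continuous in space, as does Hamaguchi's well-posedness theory for non-degenerate noise \cite{Ham}. Measurable drifts can sometimes be handled by Girsanov's theorem, cf.\ \cite{NO}, but we know of no analogue of Krylov's theorem for singular kernels and discontinuous $\sigma$. What is missing is an occupation estimate. The classical one rests on It\^o's formula for $X$ and on convex geometry, and those of Friesen \cite{Fri} for Volterra processes assume a H\"older-type condition on the volatility.

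Here we prove such an estimate for merely adapted volatility (Theorem~\ref{thm:occupation}) and deduce the following.
\begin{itemize}
  \item Weak solutions exist for measurable coefficients of linear growth that are locally elliptic near their discontinuities, see Theorem~\ref{thm:main}~(b). The kernels may be singular, non-convolutional and matrix-valued. For $K_\mu\sim(t-s)^{\alpha-1}$ and $K_\sigma\sim (t-s)^{H-1/2}$ this covers all $0<H\le\alpha$, which is exactly the right range if $\alpha\le1$, see Theorem~\ref{thm:fractional}.
  \item For bounded coefficients that are continuous in space, weak solutions exist for all kernels for which the equation makes sense, see Theorem~\ref{thm:main}~(a). Linear growth requires only an integrability condition. For measurable elliptic coefficients, arbitrary kernels cannot be allowed, see Theorem~\ref{thm:counter}.
  \item Continuous weak solutions exist for all continuous coefficients of linear growth if and only if they exist for bounded coefficients that do not depend on the state, see Theorem~\ref{thm:continuity}.
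\end{itemize}
Jumps, state constraints and dependence on the law are not considered.

To prove the occupation estimate, we follow the conditional mean of $X_t$ together with the conditional expectation of its remaining quadratic variation. The law of $X_t$ can only be singular if the latter fluctuates strongly on infinitely many scales, and the Hardy--Littlewood inequality excludes this for almost every $t$. Two ideas from analysis motivated this argument: square function conditions imply absolute continuity \cite{FKP}, and singular integral bounds can replace convex geometry in such questions \cite{DR}. Neither paper is used in the proofs.

\medskip

\noindent \textbf{Organization of the paper:} Section~\ref{sec:occupation} contains the occupation estimate and Section~\ref{sec:existence} the existence theorem. Path continuity is studied in Section~\ref{sec:continuity}, and counterexamples are given in Section~\ref{sec:counter}.

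\section{Weak solutions and an occupation estimate}\label{sec:occupation}

Fix $T\in(0,\infty)$ and $d\in\N$, and let $\Delta_T:=\{(s,t)\colon 0\le s\le t\le T\}$. Throughout, $x_0\colon[0,T]\to\R^d$, $\mu\colon[0,T]\times\R^d\to\R^d$, $\sigma\colon[0,T]\times\R^d\to\R^{d\times d}$ and $K_\mu,K_\sigma\colon\Delta_T\to\R^{d\times d}$ are Borel functions. The kernels are extended by zero to $s>t$, and we always suppose that
\begin{equation}\label{eq:standing}
  K_\mu(\cdot,t)\in L^1([0,T])\quad\text{and}\quad K_\sigma(\cdot,t)\in L^2([0,T])\quad\text{for every }t\in[0,T].
\end{equation}
This is needed to make sense of \eqref{eq:SVE} even for constant coefficients. Scalar kernels are identified with multiples of $\Id$, and $a:=\sigma\sigma^\top$. We write $|\cdot|$ for the Euclidean norm of vectors and arrays and for the Lebesgue measure of sets, $A^i$ for the $i$-th row of a matrix $A$, and $\|\cdot\|_p$ for the norm of $L^p(\P)$. Symmetric matrices are ordered as quadratic forms.

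\begin{definition}
  A \textup{weak solution} to \eqref{eq:SVE} consists of a filtered probability space satisfying the usual conditions, a $d$-dimensional Brownian motion $B$ and a progressively measurable process $X$ on it, such that, for every $t\in[0,T]$, the integrals in \eqref{eq:SVE} exist and \eqref{eq:SVE} holds almost surely.
\end{definition}

For progressively measurable $b$ and $\varsigma$ with values in $\R^d$ and $\R^{d\times d}$, we consider the Volterra--It\^o process
\begin{equation}\label{eq:VI}
  X_t=x_0(t)+\int_0^tK_\mu(s,t)b_s\dd s+\int_0^tK_\sigma(s,t)\varsigma_s\dd B_s,\quad t\in[0,T].
\end{equation}
Such processes are always taken in a progressively measurable version, which exists by \cite{SY} and \cite[Proposition~1.1.12]{KS}. For $p\ge2$ and deterministic $k_1,k_2$, the inequalities of Minkowski and Burkholder--Davis--Gundy give
\begin{equation}\label{eq:BDG}
  \Big\|\int_0^Tk_1(s)b_s\dd s+\int_0^Tk_2(s)\varsigma_s\dd B_s\Big\|_p\le\int_0^T|k_1(s)|\|b_s\|_p\dd s+C_p\Big(\int_0^T|k_2(s)|^2\|\varsigma_s\|_p^2\dd s\Big)^{\frac12}.
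\end{equation}

The next assumption says that $K_\sigma$ does not vanish too fast at the diagonal and that the drift is not rougher than the noise. It involves no regularity and no uniformity in $t$.

\begin{assumption}\label{ass:ND}
  For almost every $t\in(0,T]$ there are $\kappa\ge1$, $r_0\in(0,t]$ and functions $g_i,h_i\colon(0,r_0]\to(0,\infty)$, $i=1,\dots,d$, such that $r^{-\kappa}g_i(r)$ and $r^{-\kappa}h_i(r)$ are non-increasing and, for all $r\in(0,r_0]$ and all $i$,
  \begin{enumerate}
    \item[(i)] $(K_\sigma K_\sigma^\top)(t-r,t)\ge\diag(g_1(r),\dots,g_d(r))$ and $|K^i_\sigma(t-r,t)|^2\le\kappa g_i(r)$,
    \item[(ii)] $|K_\mu^i(t-r,t)|\le h_i(r)$ and $\big(\int_0^rh_i(u)\dd u\big)^2\le\kappa\int_0^rg_i(u)\dd u$.
  \end{enumerate}
\end{assumption}

\begin{remark}\label{rem:examples}
  Assumption~\ref{ass:ND} holds in the following cases.
  \begin{enumerate}
    \item[(i)] The kernels are scalar and, for $s<t$ close to $t$,
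    \[
      c(t-s)^{H-\frac12}\le|K_\sigma(s,t)|\le C(t-s)^{H-\frac12},\qquad|K_\mu(s,t)|\le C(t-s)^{\alpha-1},
    \]
    where $0<H\le\alpha$ and $c,C>0$ may all depend on $t$. Take $g_i(r)=c^2r^{2H-1}$ and $h_i(r)=Cr^{H-1}$. This includes fractional and gamma kernels, and continuous kernels with $K_\sigma(t,t)\ne0$ for almost every $t$.
    \item[(ii)] $K_\mu=K_\sigma=K$ is scalar, and $r\mapsto|K(t-r,t)|$ is positive and non-increasing for small $r$. Take $g_i(r)=K(t-r,t)^2$ and $h_i=\sqrt{g_i}$. This includes all non-zero completely monotone convolution kernels in $L^2$.
    \item[(iii)] The kernels are diagonal, and each pair of diagonal entries is as in (i) or (ii).
  \end{enumerate}
\end{remark}

In the rest of this section, $(\F_t)$ is the augmented natural filtration of $B$. For $\Lambda>0$ let $\mathcal X(\Lambda)$ be the class of processes \eqref{eq:VI} with $\sup_s\E[|b_s|^2+|\varsigma_s|^4]\le\Lambda$.

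\begin{theorem}\label{thm:occupation}
  Suppose Assumption~\ref{ass:ND}. For all $\Lambda,\lambda,\epsilon>0$ there is a $\delta>0$ such that
  \[
    \int_0^T\P\big((t,X_t)\in N,\ \varsigma_t\varsigma_t^\top\ge\lambda\,\Id\big)\dd t\le\epsilon
  \]
  for all $X\in\mathcal X(\Lambda)$ and all Borel sets $N\subset[0,T]\times\R^d$ with $|N|\le\delta$.
\end{theorem}

The integration in time is essential: at a fixed time the law of $X_t$ can be singular, even for $K_\sigma=1$ and uniformly elliptic $\varsigma$, see \cite{FK}. We prepare the proof with two deterministic lemmas. Let
\[
  \M f(t):=\sup_{0<r\le t}\frac1r\int_{t-r}^t|f(u)|\dd u
\]
be the one-sided maximal function. The operator $\M$ is bounded on $L^2([0,T])$ and of weak type $(1,1)$.

\begin{lemma}\label{lem:averages}
  Let $E\subset[0,T]$ be a Borel set and $\theta\in(0,1)$.
  \begin{enumerate}
    \item[(i)] Let $0<r\le t$, and let $g\ge0$ be integrable on $(0,r]$ with $u^{-\kappa}g(u)$ non-increasing. Then
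    \[
      \int_0^rg(u)|f(t-u)|\dd u\le(\kappa+1)\M f(t)\int_0^rg(u)\dd u.
    \]
    If $\M\1_{E^c}(t)\le1-\theta$, then also $\int_0^rg(u)\1_E(t-u)\dd u\ge\theta^{\kappa+1}\int_0^rg(u)\dd u$.
    \item[(ii)] $|E\cap\{\M\1_{E^c}>1-\theta\}|\le2\theta T$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) By the layer cake formula for $u^{-\kappa}g(u)$, it suffices to consider $g(u)=u^\kappa\1_{(0,\rho)}(u)$ with $\rho\le r$. Then the first integral is at most $\rho^{\kappa+1}\M f(t)$. Since $|E\cap[t-\rho,t]|\ge\theta\rho$, the second is at least $\int_0^{\theta\rho}u^\kappa\dd u$.

  (ii) Each point of this set lies in a relatively open interval $J\subset[0,T]$ with $|E\cap J|<\theta|J|$. Any compact subset is covered by finitely many such intervals, no three of which have a common point. Hence its measure is at most $2\theta T$.
\end{proof}

Let $P_S$ denote convolution with the centered Gaussian law with covariance matrix $S$, and set
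\[
  \Psi(v):=-\sqrt{1+\log(1/v)},\quad v\in(0,1].
\]
Given $\delta\in(0,1)$ and a continuous $\psi\colon\R^d\to[\delta,1]$, define
\begin{equation}\label{eq:U}
  w(x,R):=\Psi(P_R\psi(x)),\quad U(x,S,R):=P_S[w(\cdot,R)](x),\quad D_i:=P_S[(\partial_iw(\cdot,R))^2](x)
\end{equation}
for positive definite $S$ and $R=\diag(R_1,\dots,R_d)$. Here $\partial_i$ is the derivative in $x_i$. The function $U$ is smooth and takes values in $[\Psi(\delta),\Psi(1)]$. By the heat equation, its derivative with respect to $S$ in a symmetric direction $\Sigma$ is $\frac12\sum_{i,j}\Sigma_{ij}\partial_{ij}U$.

\begin{lemma}\label{lem:U}
  For $i=1,\dots,d$ we have
  \begin{enumerate}
    \item[(i)] $\partial_{R_i}U-\frac12\partial_{ii}U\ge\frac12D_i$ and $R_iD_i\le\frac12$;
    \item[(ii)] if $S\ge\diag(\rho_1,\dots,\rho_d)$ with all $\rho_j>0$ and $n\le3$, then, with a universal constant $C$,
    \[
      |\partial_i\partial_{j_1}\cdots\partial_{j_n}U|\le C(\rho_{j_1}\cdots\rho_{j_n})^{-\frac12}\sqrt{D_i}.
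    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Write $v=P_R\psi(x)$ and $\ell=1+\log(1/v)\ge1$. Then
  \[
    \Psi'(v)^2=\frac1{4v^2\ell}\le\frac{2\ell-1}{4v^2\ell^{3/2}}=-\Psi''(v).
  \]
  Thus $\partial_{R_i}w-\frac12\partial_{ii}w=-\frac12\Psi''(v)(\partial_iv)^2\ge\frac12(\partial_iw)^2$, and we apply $P_S$.

  The second claim follows from a standard gradient bound. Let $\xi$ be a standard Gaussian vector and $z:=\sqrt{R_i}\,\partial_iv/v$. Then $z$ is the mean of $\xi_i$ under the probability density $\psi(x+R^{1/2}\xi)/v$. Jensen's inequality and $\psi\le1$ give $e^{z^2}\le\E[e^{z\xi_i}]/v=e^{z^2/2}/v$. Hence $R_i(\partial_iw)^2=z^2/(4\ell)\le\frac12$.

  (ii) With $\Sigma=\diag(\rho_1,\dots,\rho_d)$ we have $\partial_iU=P_\Sigma P_{S-\Sigma}\partial_iw$. Let the other derivatives fall on the density of $P_\Sigma$, and use the inequalities of Cauchy--Schwarz and Jensen.
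\end{proof}

We now attach two objects to $X\in\mathcal X(\Lambda)$. First, by the martingale representation theorem, for almost every $u$,
\[
  b_u=\E[b_u]+\int_0^u\varphi^b(u,s)\dd B_s,\qquad\varsigma_u\varsigma_u^\top=\E[\varsigma_u\varsigma_u^\top]+\int_0^u\varphi^a(u,s)\dd B_s,
\]
where $\varphi=(\varphi^b,\varphi^a)$ vanishes for $s>u$ and $\E\int_0^u|\varphi(u,s)|^2\dd s\le\Lambda$. The map sending a square integrable random variable to its integrand is bounded and linear. Therefore $\varphi$ can be chosen jointly measurable and predictable in $s$, and the representation commutes with integration in $u$. Set
\[
  m(s,t):=\M[\varphi(\cdot,s)](t)\quad\text{and}\quad\mathcal E_t:=\E\int_0^tm(s,t)^2\dd s.
\]
Applying the $L^2$-bound for $\M$ for each fixed $s$ and $\omega$, we find
\begin{equation}\label{eq:energy}
  \int_0^T\mathcal E_t\dd t\le C\Lambda T.
\end{equation}
Second, for $\lambda>0$ and $\theta\in(0,1)$, let $E:=\{u\colon\varsigma_u\varsigma_u^\top\ge\lambda\,\Id\}$ and
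\[
  G_t:=\big\{\M\1_{E^c}(t)\le1-\theta,\ \M[|\varsigma|^2](t)\le1/\theta\big\}\in\F_t.
\]
Lemma~\ref{lem:averages}~(ii) and the weak type bound yield
\begin{equation}\label{eq:good}
  \int_0^T\P(\{t\in E\}\setminus G_t)\dd t\le C(1+\sqrt\Lambda)\theta T.
\end{equation}

\begin{proposition}\label{prop:fixed}
  Let $t$ be a time at which the conditions of Assumption~\ref{ass:ND} hold. There is a constant $C$, depending only on $d,t,\lambda,\theta$ and the kernels, such that
  \[
    \P(\{X_t\in F\}\cap G_t)\le\theta+\frac{C(1+\mathcal E_t)}{\Psi(1)-\Psi(\delta)}
  \]
  for all $X\in\mathcal X(\Lambda)$ and all Borel sets $F\subset\R^d$ with $|F|<\delta<1$.
\end{proposition}

\begin{proof}
  By inner regularity we may assume that $F$ is compact. Choose a continuous, compactly supported $\phi$ with $\1_F\le\phi\le1$ and $\int\phi\le\delta$, and take $\psi:=\delta+(1-\delta)\phi$ in \eqref{eq:U}. Let $s_0:=t-r_0$. For $s\in[s_0,t)$ we abbreviate
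  \[
    k_i(s):=g_i(t-s),\quad V_i(s):=\int_s^tk_i(u)\dd u,\quad V:=\diag(V_1,\dots,V_d),\quad\zeta_s:=K_\sigma(s,t)\varsigma_s,
  \]
  and $m_s:=m(s,t)$.

  \emph{Step 1: Conditional mean and remaining variation.} Consider the continuous processes
  \[
    Z_s:=\E[X_t\mid\F_s]\quad\text{and}\quad Q_s:=\E\Big[\int_s^t\zeta_u\zeta_u^\top\dd u\Bigm|\F_s\Big],\quad s\in[s_0,t].
  \]
  We have $Z_t=X_t$, $Q_t=0$ and
  \[
    \mathrm dZ^i_s=(\zeta^i_s+\gamma^i_s)\cdot\mathrm dB_s,\qquad\mathrm dQ^{ij}_s=-\zeta_s^i\cdot\zeta_s^j\dd s+q^{ij}_s\cdot\mathrm dB_s,
  \]
  where
  \[
    \gamma_s=\int_s^tK_\mu(u,t)\varphi^b(u,s)\dd u,\qquad q^{ij}_s=\sum_{k,l}\int_s^tK_\sigma^{ik}(u,t)K_\sigma^{jl}(u,t)\varphi^{a,kl}(u,s)\dd u.
  \]
  Assumption~\ref{ass:ND} and Lemma~\ref{lem:averages}~(i), together with the Cauchy--Schwarz inequality in the case of $q$, give
  \begin{equation}\label{eq:bounds}
    |\zeta^i|\le C\sqrt{k_i}\,|\varsigma|,\qquad|\gamma^i|\le C\sqrt{V_i}\,m,\qquad|q^{ij}|\le C\sqrt{V_iV_j}\,m.
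  \end{equation}

  \emph{Step 2: Localization.} Let $\eta:=\lambda\theta^{\kappa+2}/2$ and $\bar y:=2+2(\kappa+1)/\theta$, and define
  \[
    y_i(s):=1+V_i(s)\int_{s_0}^s\frac{k_i(u)|\varsigma_u|^2}{V_i(u)^2}\dd u,\qquad R_i:=\frac{\eta V_i}{y_i},\qquad S:=Q-R,
  \]
  where $R=\diag(R_1,\dots,R_d)$. Differentiating $\eta/R_i=y_i/V_i$ shows that
  \begin{equation}\label{eq:Rdot}
    \dot R_i=-\eta y_i^{-2}k_i(1+|\varsigma|^2).
  \end{equation}
  Let $\tau$ be the first time in $[s_0,t)$ at which $Q-2\eta V$ is not positive definite or $\max_iy_i\ge\bar y$, with $\tau:=t$ if there is none. On $[s_0,\tau)$ we have $S\ge\eta V$ and $y_i\le\bar y$. We claim that
  \begin{equation}\label{eq:tau}
    \P(G_t\cap\{\tau<t\})\le\theta.
  \end{equation}
  On $G_t$, Lemma~\ref{lem:averages}~(i) gives $J_i(u):=\int_u^tk_i|\varsigma|^2\le(\kappa+1)V_i(u)/\theta$. Integrating by parts,
  \[
    \int_{s_0}^s\frac{k_i|\varsigma|^2}{V_i^2}\dd u\le\frac{J_i(s_0)}{V_i(s_0)^2}+2\int_{s_0}^s\frac{J_ik_i}{V_i^3}\dd u\le\frac{2(\kappa+1)}{\theta V_i(s)},
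  \]
  so that $y_i<\bar y$ on $G_t$. The same lemma shows that $\int_s^t\zeta_u\zeta_u^\top\dd u\ge\lambda\theta^{\kappa+1}V(s)$ on $G_t$. Hence $Q_s\ge\lambda\theta^{\kappa+1}\pi_sV(s)$, where $\pi_s:=\P(G_t\mid\F_s)$ is a continuous martingale. Consequently, on $G_t\cap\{\tau<t\}$ we have $\pi_\tau\le\theta$. By optional stopping, $\P(G_t\cap\{\pi_\tau\le\theta\})=\E[\pi_\tau\1_{\{\pi_\tau\le\theta\}}]\le\theta$, which proves \eqref{eq:tau}.

  \emph{Step 3: It\^o's formula.} On $\{\tau>s_0\}\in\F_{s_0}$ consider $U_s:=U(Z_s,S_s,R_s)$ up to time $\tau$. In It\^o's formula, the terms containing $\zeta^i\cdot\zeta^j$ that come from $\langle Z\rangle$ and from $\mathrm dQ$ cancel. The remaining drift is
  \begin{align*}
    &\sum_i\dot R_i\big(\partial_{R_i}U-\tfrac12\partial_{ii}U\big)+\sum_{i,j}\partial_{ij}U\,\big(\zeta^i+\tfrac12\gamma^i\big)\cdot\gamma^j\\
    &\qquad+\frac12\sum_{i,j,k}\partial_{ijk}U\,(\zeta^i+\gamma^i)\cdot q^{jk}+\frac18\sum_{i,j,k,l}\partial_{ijkl}U\,q^{ij}\cdot q^{kl}.
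  \end{align*}
  By \eqref{eq:bounds}, \eqref{eq:Rdot} and Lemma~\ref{lem:U} with $\rho_j=\eta V_j$, this is at most
  \[
    \sum_i\Big(-\frac\eta{2\bar y^2}k_i|\varsigma|^2D_i+C\sqrt{k_iD_i}\,|\varsigma|\,m+C\sqrt{V_iD_i}\,m^2\Big)\le Cm^2.
  \]
  In the last step we used Young's inequality and $V_iD_i=y_iR_iD_i/\eta\le\bar y/(2\eta)$. Since $U$ is bounded, it follows that
  \begin{equation}\label{eq:super}
    \E\big[\1_{\{\tau>s_0\}}(U_{s\wedge\tau}-U_{s_0})\big]\le C\mathcal E_t,\quad s\in[s_0,t).
  \end{equation}

  \emph{Step 4: Conclusion.} The matrix $R_{s_0}=\eta V(s_0)$ is deterministic, so $\delta\le P_{R_{s_0}}\psi\le C\delta$. As $\Psi'(v)\le1/(2v)$, we get $U_{s_0}\le\Psi(\delta)+C$. On $\{\tau=t\}$ we have $(Z_s,S_s,R_s)\to(X_t,0,0)$ as $s\uparrow t$. Since $\psi$ is uniformly continuous, $U_s\to\Psi(\psi(X_t))$ on this event, and the limit equals $\Psi(1)$ if $X_t\in F$. Because $U\ge\Psi(\delta)$ everywhere, Fatou's lemma and \eqref{eq:super} give
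  \[
    (\Psi(1)-\Psi(\delta))\,\P(X_t\in F,\ \tau=t)\le C(1+\mathcal E_t).
  \]
  Together with \eqref{eq:tau}, this proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occupation}]
  Take any $X^n\in\mathcal X(\Lambda)$ and any Borel sets $N_n$ with $|N_n|\le2^{-n}$. It suffices to show that the corresponding integrals tend to zero. The sections $N_n(t)\subset\R^d$ satisfy $\sum_n|N_n(t)|<\infty$ for almost every $t$. Fix $\theta\in(0,1)$. Since $\Psi(0+)=-\infty$, Proposition~\ref{prop:fixed} yields
  \[
    \limsup_{n\to\infty}\1_{\{\mathcal E^n_t\le1/\theta\}}\P\big(\{X^n_t\in N_n(t)\}\cap G^n_t\big)\le\theta\quad\text{for almost every }t.
  \]
  By Fatou's lemma, \eqref{eq:energy} and \eqref{eq:good}, the limit superior of the integrals is at most $C\theta$, with $C$ independent of $\theta$. Now let $\theta\to0$.
\end{proof}

\section{Existence of weak solutions}\label{sec:existence}

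We turn to the SVE \eqref{eq:SVE}, for which we need a condition that prevents explosion.

\begin{assumption}\label{ass:growth}
  At least one of the following holds.
  \begin{enumerate}
    \item[(i)] The coefficients $\mu$ and $\sigma$ are bounded.
    \item[(ii)] We have $|\mu(t,x)|+|\sigma(t,x)|\le L(1+|x|)$ for some $L>0$ and all $(t,x)$, the function $x_0$ is bounded, and
    \[
      \epsilon_\rho:=\sup_{t\in[0,T]}\int_0^te^{-\rho(t-s)}\big(|K_\mu(s,t)|+|K_\sigma(s,t)|^2\big)\dd s\to0\quad\text{as }\rho\to\infty.
    \]
  \end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
  Suppose Assumption~\ref{ass:growth} and one of the following conditions.
  \begin{enumerate}
    \item[(a)] For almost every $t$, the map $(\mu,a)(t,\cdot)$ is continuous.
    \item[(b)] Assumption~\ref{ass:ND} holds and, for almost every $t$, each point of discontinuity of $(\mu,a)(t,\cdot)$ has a neighborhood on which $a(t,\cdot)\ge c\,\Id$ for some $c>0$.
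  \end{enumerate}
  Then \eqref{eq:SVE} has a weak solution with $\sup_{t\in[0,T]}\|X_t-x_0(t)\|_p<\infty$ for all $p<\infty$.
\end{theorem}

In (b), the neighborhood and the constant $c$ may depend on $t$ and on the point. In particular, (b) covers all Borel coefficients of linear growth for which $a$ is locally uniformly elliptic.

\begin{remark}
  Pointwise invertibility of $\sigma$ would not suffice in (b), even for $d=1$ and $K_\sigma=1$, by the Engelbert--Schmidt theorem \cite[Theorem~5.5.4]{KS}.

  The kernel condition in Assumption~\ref{ass:growth}~(ii) holds for all convolution kernels satisfying \eqref{eq:standing}. It cannot be weakened to $\epsilon_0<\infty$. Indeed, take $d=1$, $x_0=0$, $\sigma=0$, $\mu(t,x)=1+|x|$ and $K_\mu(s,t)=1/t$ for $t>0$. A solution would satisfy $\operatorname{ess\,inf}|X|\ge1+\operatorname{ess\,inf}|X|$, which is impossible.
\end{remark}

We prove Theorem~\ref{thm:main} through a series of lemmas. As in \cite{PS}, we pass to the limit in the drift and martingale parts that drive the equation. As in \cite{Kry}, an occupation estimate and mollification take care of the discontinuities.

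\begin{lemma}\label{lem:gronwall}
  Suppose that $\epsilon_\rho\to0$. If $u\colon[0,T]\to[0,\infty)$ is bounded and measurable, and
  \[
    u(t)\le c+C\int_0^t|K_\mu(s,t)|u(s)\dd s+C\Big(\int_0^t|K_\sigma(s,t)|^2u(s)^2\dd s\Big)^{\frac12},\quad t\in[0,T],
  \]
  then $u\le C'c$, where $C'$ depends only on $C$, $T$ and the kernels.
\end{lemma}

\begin{proof}
  The number $u^*:=\sup_te^{-\rho t}u(t)$ satisfies $u^*\le c+C(\epsilon_\rho+\sqrt{\epsilon_\rho})u^*$. Choose $\rho$ so large that $C(\epsilon_\rho+\sqrt{\epsilon_\rho})\le\frac12$.
\end{proof}

Write $f:=(\mu,a)$, and let $f_n(t,x)=(\mu_n,a_n)(t,x)$ be the average of $f(t,\cdot)$ over the ball of radius $1/n$ around $x$. Then $f_n$ is continuous in $x$, and $f_n\to f$ almost everywhere. The functions $\mu_n$ and $a_n^{1/2}$ are bounded, respectively of linear growth, uniformly in $n$.

\begin{lemma}\label{lem:approx}
  Suppose Assumption~\ref{ass:growth}. On a Brownian filtration there are processes $X^n$ of the form \eqref{eq:VI}, with coefficients $b^n$ and $\varsigma^n$, such that $\sup_{n,s}(\|b^n_s\|_p+\|\varsigma^n_s\|_p)<\infty$ for all $p<\infty$ and, with $a^n:=\varsigma^n(\varsigma^n)^\top$,
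  \begin{equation}\label{eq:approx}
    \E\int_0^T|(b^n_s,a^n_s)-f_n(s,X^n_s)|\dd s\le\frac1n.
  \end{equation}
\end{lemma}

\begin{proof}
  We use Tonelli's delay scheme. For fixed $n$ and $h>0$, the equation
  \[
    Y_t=x_0(t)+\int_0^{(t-h)^+}K_\mu(s,t)\mu_n(s,Y_s)\dd s+\int_0^{(t-h)^+}K_\sigma(s,t)a_n^{1/2}(s,Y_s)\dd B_s
  \]
  defines $Y$ successively on the intervals $[0,h],[h,2h],\dots$ Set $b_s:=\mu_n(s,Y_s)$ and $\varsigma_s:=a_n^{1/2}(s,Y_s)$. Under Assumption~\ref{ass:growth}~(i) these processes are uniformly bounded. Under (ii), induction and \eqref{eq:BDG} show that $u(t):=1+\|Y_t\|_p$ is bounded, and Lemma~\ref{lem:gronwall} makes the bound independent of $n$ and $h$.

  Define $X$ by \eqref{eq:VI}. By \eqref{eq:BDG} and \eqref{eq:standing}, for every $t$,
  \[
    \|X_t-Y_t\|_2\le C\int_{(t-h)^+}^t|K_\mu(s,t)|\dd s+C\Big(\int_{(t-h)^+}^t|K_\sigma(s,t)|^2\dd s\Big)^{\frac12}\to0\quad\text{as }h\to0.
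  \]
  Since $\|Y_t\|_2$ is bounded in $h$ and $f_n(t,\cdot)$ is continuous, $f_n(t,Y_t)-f_n(t,X_t)\to0$ in probability. This difference is bounded in $L^2(\P)$, uniformly in $t$ and $h$. Hence \eqref{eq:approx} holds once $h=h_n$ is small enough.
\end{proof}

Set $A^n:=\int_0^\cdot b^n_s\dd s$, $M^n:=\int_0^\cdot\varsigma_s^n\dd B_s$ and $\Xi^n:=\int_0^\cdot a^n_s\dd s$. Let $L^0$ be the Polish space of classes of measurable functions $[0,T]\to\R^d$, with the metric $\int_0^T1\wedge|x(t)-y(t)|\dd t$.

\begin{lemma}\label{lem:limit}
  Along a subsequence, $(X^n,A^n,M^n,\Xi^n)$ converges in law to some $(X,A,M,\Xi)$, in the topology of $L^0$ for the first component and uniformly for the others. The limit can be realized on a filtered probability space such that $A$ is adapted and absolutely continuous, $M$ is a continuous martingale with $\langle M\rangle=\Xi$, the process $X$ is progressively measurable, and
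  \begin{equation}\label{eq:limit}
    X_t=x_0(t)+\int_0^tK_\mu(s,t)\dd A_s+\int_0^tK_\sigma(s,t)\dd M_s\quad\text{a.s., for every }t.
  \end{equation}
  Moreover, $\sup_t\|X_t-x_0(t)\|_p<\infty$ for all $p<\infty$.
\end{lemma}

\begin{proof}
  By Kolmogorov's criterion, a subsequence of $(A^n,M^n,\Xi^n)$ converges in law to some $(A,M,\Xi)$. By uniform integrability, $M$ and $MM^\top-\Xi$ are martingales in the usual augmentation of the filtration generated by $(A,M,\Xi)$. Fatou's lemma gives
  \[
    \|A_t-A_s\|_p+\|\Xi_t-\Xi_s\|_p\le C_p|t-s|.
  \]
  Thus the dyadic difference quotients of $A$ and $\Xi$ form martingales on $[0,T]\times\Omega$ that are bounded in $L^2$. It follows that $A$ and $\Xi$ are absolutely continuous, and that $\|\dot A_s\|_p+\|\dot\Xi_s\|_p\le C_p$ for almost every $s$. We may therefore define $X$ by \eqref{eq:limit}, and the moment bound follows as in \eqref{eq:BDG}.

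  Let $K_{\mu,j}(\cdot,t)$ and $K_{\sigma,j}(\cdot,t)$ be obtained by averaging $K_\mu(\cdot,t)$ and $K_\sigma(\cdot,t)$ over the dyadic intervals of length $2^{-j}T$. Put
  \[
    \Phi_j(A,M)(t):=x_0(t)+\int_0^TK_{\mu,j}(s,t)\dd A_s+\int_0^TK_{\sigma,j}(s,t)\dd M_s.
  \]
  These integrals are finite sums of increments, so $\Phi_j$ is a continuous map from $C([0,T];\R^{2d})$ to $L^0$. By \eqref{eq:BDG}, for every $t$,
  \[
    \sup_n\|X^n_t-\Phi_j(A^n,M^n)(t)\|_2\le C\|(K_\mu-K_{\mu,j})(\cdot,t)\|_{L^1}+C\|(K_\sigma-K_{\sigma,j})(\cdot,t)\|_{L^2},
  \]
  which tends to zero as $j\to\infty$. The same bound holds for $(X,A,M)$. By dominated convergence, the expected $L^0$-distance between $X^n$ and $\Phi_j(A^n,M^n)$ tends to zero uniformly in $n$, and likewise for the limit. The joint convergence now follows from the continuous mapping theorem and \cite[Theorem~3.2]{Bil}.
\end{proof}

\begin{lemma}\label{lem:identify}
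  Under the hypotheses of Theorem~\ref{thm:main}, $(A,\Xi)=\int_0^\cdot f(s,X_s)\dd s$ almost surely.
\end{lemma}

\begin{proof}
  In case (a) let $O_j:=\emptyset$ for $j\in\N$. In case (b) define the Borel sets
  \[
    O_j:=\big\{(t,x)\colon a(t,y)\ge\Id/j\text{ for almost every }y\text{ with }|y-x|<1/j\big\}.
  \]
  For $n\ge j$ we have $a_n\ge\Id/j$ on $O_j$. Hence \eqref{eq:approx} and Markov's inequality show that
  \[
    \int_0^T\P\big((t,X^n_t)\in N\cap O_j\big)\dd t\le\int_0^T\P\big((t,X^n_t)\in N,\ a^n_t\ge\Id/(2j)\big)\dd t+\frac{2j}n
  \]
  for every Borel set $N$. By Theorem~\ref{thm:occupation}, for all $j$ and $\epsilon>0$ there is thus a $\delta>0$ such that
  \begin{equation}\label{eq:uac}
    \limsup_{n\to\infty}\int_0^T\P\big((t,X^n_t)\in N\cap O_{2j}\big)\dd t\le\epsilon\quad\text{whenever }|N|\le\delta.
  \end{equation}

  The assertion, \eqref{eq:approx} and \eqref{eq:uac} depend only on laws. By Skorokhod's representation theorem we may therefore assume that the convergence in Lemma~\ref{lem:limit} is almost sure. Passing to a subsequence, we may also assume that $X^n_t\to X_t$ almost everywhere for $\bar\P:=\mathrm dt\otimes\P$. The functions $f_n(t,X^n_t)$ are bounded in $L^2(\bar\P)$. In view of \eqref{eq:approx}, it remains to prove that
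  \begin{equation}\label{eq:inmeasure}
    f_n(t,X^n_t)\to f(t,X_t)\quad\text{in }\bar\P\text{-measure}.
  \end{equation}
  Almost everywhere on $\{(t,X_t)\notin\bigcup_jO_j\}$, the function $f(t,\cdot)$ is continuous at $X_t$, so the convergence holds pointwise there.

  Now fix $j$ and let $W:=\{(t,X_t)\in O_j\}$. Given $\epsilon>0$, take $\delta$ from \eqref{eq:uac}. By the theorems of Lusin and Egorov, there is a relatively open set $N\subset[0,T]\times\R^d$ with $|N|\le\delta$ such that the restriction of $f$ to $N^c$ is continuous and $f_n\to f$ locally uniformly on $N^c$. Then
  \[
    |f_n(t,X^n_t)-f(t,X_t)|\,\1_{N^c}(t,X^n_t)\,\1_{N^c}(t,X_t)\to0\quad\bar\P\text{-a.e.}
  \]
  Almost everywhere on $W$ we have $(t,X^n_t)\in O_{2j}$ for all large $n$. So \eqref{eq:uac} gives
  \[
    \limsup_{n\to\infty}\bar\P(W\cap\{(t,X^n_t)\in N\})\le\epsilon.
  \]
  Since $N$ is open, Fatou's lemma also gives $\bar\P(W\cap\{(t,X_t)\in N\})\le\epsilon$. As $\epsilon$ is arbitrary, \eqref{eq:inmeasure} holds on $W$. As $j$ is arbitrary, it holds on all of $[0,T]\times\Omega$.
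\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemmas~\ref{lem:limit} and~\ref{lem:identify}, $A=\int_0^\cdot\mu(s,X_s)\dd s$, and $M$ is a continuous martingale with $\langle M\rangle=\int_0^\cdot(\sigma\sigma^\top)(s,X_s)\dd s$. By Doob's representation theorem \cite[Theorem~18.12]{Kal}, $M=\int_0^\cdot\sigma(s,X_s)\dd B_s$ for a Brownian motion $B$ on an extension of the probability space. Hence \eqref{eq:limit} is the SVE \eqref{eq:SVE}.
\end{proof}

\section{Continuity of weak solutions}\label{sec:continuity}

We now determine when the solutions can be chosen with continuous paths.

\begin{assumption}\label{ass:cont}
  The kernels satisfy both of the following conditions.
  \begin{enumerate}
    \item[(i)] The function $t\mapsto\int_0^tK_\mu(s,t)b(s)\dd s$ is continuous for every bounded Borel function $b\colon[0,T]\to\R^d$.
    \item[(ii)] The Gaussian process $\Gamma_t:=\int_0^tK_\sigma(s,t)\dd B_s$ has a continuous modification.
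  \end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:continuity}
  The following statements about the kernels are equivalent.
  \begin{enumerate}
    \item[(i)] Assumption~\ref{ass:cont} holds.
    \item[(ii)] The SVE \eqref{eq:SVE} has a weak solution with continuous paths whenever $x_0$ is continuous and $\mu,\sigma$ are of linear growth and satisfy (a) or (b) of Theorem~\ref{thm:main}.
    \item[(iii)] The SVE \eqref{eq:SVE} has a weak solution with continuous paths whenever $x_0=0$ and $\mu,\sigma$ are bounded and independent of $x$.
  \end{enumerate}
\end{theorem}

\begin{remark}\label{rem:holder}
  Suppose that, for some $\gamma>0$ and all $t,t'\in[0,T]$,
  \[
    \|K_\mu(\cdot,t)-K_\mu(\cdot,t')\|_{L^1}+\|K_\sigma(\cdot,t)-K_\sigma(\cdot,t')\|_{L^2}\le C|t-t'|^\gamma.
  \]
  Then Assumption~\ref{ass:cont} holds, and $X-x_0$ is H\"older continuous of every order below $\gamma$, by \eqref{eq:BDG} and Kolmogorov's criterion. This condition is implied by the kernel hypotheses of \cite{PS,AAS,BP}. In particular, Theorem~\ref{thm:continuity} contains \cite[Theorem~3.3]{PS}.
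\end{remark}

The proof uses Talagrand's comparison theorem \cite{Tal}, see also \cite[Section~8.6]{Ver}. It states the following. Let $(Y_k)$ and $(\Gamma_k)$ be centered processes on a countable index set, with $(\Gamma_k)$ Gaussian. If
\[
  \P(|Y_k-Y_l|>u)\le2\exp\big(-u^2/(2\|\Gamma_k-\Gamma_l\|_2^2)\big)\quad\text{for all }k,l\text{ and }u>0,
\]
then $\E\sup_kY_k\le C\,\E\sup_k\Gamma_k$ with a universal constant $C$.

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
  Clearly (ii) implies (iii). The choices $(\mu,\sigma)=(b(t),0)$ and $(\mu,\sigma)=(0,\Id)$ show that (iii) implies (i). Now assume (i), and let $x_0,\mu,\sigma$ be as in (ii).

  \emph{Step 1: Existence.} The map $t\mapsto K_\mu(\cdot,t)$ is weakly continuous in $L^1$. The map $t\mapsto K_\sigma(\cdot,t)$ is continuous in $L^2$, since a continuous Gaussian process is continuous in mean square. By compactness and the Dunford--Pettis theorem, the family $|K_\mu(\cdot,t)|+|K_\sigma(\cdot,t)|^2$, $t\in[0,T]$, is uniformly integrable. Hence $\epsilon_\rho\to0$, and Theorem~\ref{thm:main} provides a weak solution $X$ with $\sup_t\|X_t\|_2<\infty$.

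  \emph{Step 2: Bounded volatility.} Let $\varsigma$ be progressively measurable with $|\varsigma|\le1$, and let $Y_t:=\int_0^tK_\sigma(s,t)\varsigma_s\dd B_s$. By the exponential martingale inequality, the comparison theorem applies to $\int_0^Tk(s)\varsigma_s\dd B_s$ and $\int_0^Tk(s)\dd B_s$, indexed by deterministic row vectors $k\in L^2$. Let $k$ range over the rows of $K_\sigma(\cdot,t)-K_\sigma(\cdot,t')$, with $t,t'$ in a countable dense set and $|t-t'|\le h$. This gives
  \begin{equation}\label{eq:modulus}
    \E\sup_{|t-t'|\le h}|Y_t-Y_{t'}|\le C\,\E\sup_{|t-t'|\le h}|\Gamma_t-\Gamma_{t'}|,
  \end{equation}
  with suprema over the dense set. The right-hand side tends to zero as $h\to0$, because $\sup_t|\Gamma_t|$ is integrable by Fernique's theorem. Since $Y$ is continuous in $L^2(\P)$, it has a continuous modification, which again satisfies \eqref{eq:modulus}.

  \emph{Step 3: Truncation.} For $n\in\N$ define $X^{(n)}$ by \eqref{eq:VI} with $(b_s,\varsigma_s):=(\mu,\sigma)(s,X_s)\1_{\{|X_s|\le2n\}}$. These coefficients are bounded by $3Ln$, so $X^{(n)}$ can be chosen continuous. We claim that $\sup_t|X^{(n)}_t|/n\to0$ in probability. The stochastic integrals divided by $n$ are equicontinuous in probability by \eqref{eq:modulus}, and they tend to zero in $L^2(\P)$ for each $t$. For every $c>0$, the drift terms divided by $n$ are bounded by
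  \[
    3L\sup_t\int_0^t|K_\mu(s,t)|\1_{\{|K_\mu(s,t)|>c\}}\dd s+\frac cn\int_0^T|\mu(s,X_s)|\dd s.
  \]
  The claim follows by uniform integrability.

  Let $\tau_n:=\inf\{t\colon|X^{(n)}_t|\ge n\}$, so that $\P(\tau_n=\infty)\to1$, and let $u(t):=\|(X_t-X^{(n)}_t)\1_{\{t<\tau_n\}}\|_2$. If $s<\tau_n$ and $|X_s|>2n$, then $1+|X_s|\le3|X_s-X^{(n)}_s|$. By \eqref{eq:BDG}, applied to the integrands stopped at $\tau_n$, the bounded function $u$ therefore satisfies the hypothesis of Lemma~\ref{lem:gronwall} with $c=0$. Thus $X_t=X^{(n)}_t$ almost surely on $\{\tau_n=\infty\}$, for every $t$. Patching the processes $X^{(n)}$ together gives a continuous modification of $X$, which solves the same equation.
\end{proof}

\section{Non-existence of weak solutions}\label{sec:counter}

Our first example shows that the balance between drift and noise in Assumption~\ref{ass:ND} is sharp. Let $k_\beta(r):=r^{\beta-1}/\Gamma(\beta)$, where $\Gamma$ now denotes the Gamma function.

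\begin{theorem}\label{thm:fractional}
  Let $\alpha\in(0,1]$, $H>0$, $K_\mu(s,t)=k_\alpha(t-s)$ and $K_\sigma(s,t)=k_{H+1/2}(t-s)$. The SVE \eqref{eq:SVE} has a weak solution for all continuous $x_0$ and all bounded Borel coefficients with uniformly elliptic $a$ if and only if $H\le\alpha$. In that case the solution can be chosen continuous.
\end{theorem}

\begin{proof}
  For $H\le\alpha$, combine Remark~\ref{rem:examples}~(i), Remark~\ref{rem:holder} and Theorem~\ref{thm:continuity}.

  Let $H>\alpha$. It suffices to give an example with $d=1$, which can then be used in each coordinate. Take $x_0=0$, $\sigma=1$ and $\mu=\1_{(-\infty,0)}-\1_{[0,\infty)}$, and suppose that $X$ is a weak solution. The process $\xi_t:=\int_0^tk_{H-\alpha+1/2}(t-s)\dd B_s$ has a continuous modification with $\xi_0=0$. Since $k_\alpha*k_{H-\alpha+1/2}=k_{H+1/2}$, the stochastic Fubini theorem shows that, almost surely, $X=k_\alpha*z$ almost everywhere, where $z:=\mu(X)+\xi$.

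  Fix such a path and $\tau>0$ with $|\xi|\le\frac12$ on $[0,\tau]$. Then $Xz\le-|X|/2$ on $[0,\tau]$. The kernel $k_\alpha(|t-s|)$ is positive semidefinite, being a mixture of the kernels $e^{-\rho|t-s|}$, $\rho\ge0$. Hence
  \[
    0\le\frac12\int_0^\tau\!\!\int_0^\tau k_\alpha(|t-s|)z_sz_t\dd s\dd t=\int_0^\tau X_tz_t\dd t\le-\frac12\int_0^\tau|X_t|\dd t.
  \]
  So $X=0$ almost everywhere on $[0,\tau]$. But then $z\le-\frac12$ and $X=k_\alpha*z<0$ almost everywhere on $[0,\tau]$, a contradiction.
\end{proof}

Even without drift, Theorem~\ref{thm:main}~(b) fails for arbitrary kernels. As in Tsirelson's example \cite{Tsi}, the construction passes information through infinitely many stages accumulating at time zero. Here the information is stored in a singular law resembling a Riesz product.

\begin{theorem}\label{thm:counter}
  Let $d=T=1$. There are a Borel kernel $K\colon\Delta_1\to\{0,1\}$ and a Borel function $\sigma$ with values in a compact subset of $(0,\infty)$ such that $X_t=\int_0^tK(s,t)\sigma(s,X_s)\dd B_s$ has no weak solution.
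\end{theorem}

\begin{proof}
  For $n,j\ge1$ let $\epsilon_{n,j}:=2^{-n/2-j^2}$, $t_{n,0}:=2^{-n}$ and $t_{n,j}:=t_{n,j-1}+2\epsilon_{n,j}^2$. Then $t_{n,\infty}:=\lim_jt_{n,j}<2^{-n+1}$. Let $I_{n,j}$ and $I'_{n,j}$ be the left and right halves of $[t_{n,j-1},t_{n,j})$. Define the Borel functions
  \[
    \chi_n(x):=\limsup_{J\to\infty}\frac8J\sum_{j=1}^J\cos\frac x{\epsilon_{n,j}},\qquad
    \vartheta(v):=\begin{cases}\frac14+\frac12(v-\frac14),&v\in(\frac14,\frac12],\\ \frac12,&\text{otherwise}.\end{cases}
  \]
  Specify $K$ and $\sigma>0$ by
  \begin{align*}
    K(\cdot,t)&=\1_{[t_{n,0},t_{n,j-1})},&e^{-\sigma(t,x)^2/2}&=\tfrac12+\tfrac14\cos(x/\epsilon_{n,j}),&&t\in I_{n,j},\\
    K(\cdot,t)&=\1_{[t_{n+1,0},t_{n+1,\infty})},&e^{-\sigma(t,x)^2/2}&=\vartheta(\chi_{n+1}(x)),&&t\in I'_{n,j},
  \end{align*}
  and by $K(\cdot,t)=0$, $\sigma(t,\cdot)=1$ for all other $t$.

  Suppose that $X$ is a weak solution, and set $N_{n,j}:=\int_{t_{n,0}}^{t_{n,j}}\sigma(s,X_s)\dd B_s$ for $0\le j\le\infty$. Then $X=N_{n,j-1}$ on $I_{n,j}$ and $X=N_{n+1,\infty}$ on $I'_{n,j}$. The random variable
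  \[
    \xi_n:=\vartheta(\chi_{n+1}(N_{n+1,\infty}))\in(\tfrac14,\tfrac12]
  \]
  is $\F_{t_{n,0}}$-measurable. Fix $n$ and put $\theta_j:=N_{n,j-1}/\epsilon_{n,j}$. Given $\F_{t_{n,j-1}}$, the increment $(N_{n,j}-N_{n,j-1})/\epsilon_{n,j}$ is centered Gaussian, and its variance $v$ satisfies $e^{-v/2}=\xi_n(\frac12+\frac14\cos\theta_j)$. Therefore
  \[
    \E\big[\cos(N_{n,j}/\epsilon_{n,j})\mid\F_{t_{n,j-1}}\big]=\xi_n\big(\tfrac18+\tfrac12\cos\theta_j+\tfrac18\cos2\theta_j\big).
  \]
  Given $\F_{t_{n,j-2}}$, the variable $\theta_j$ is Gaussian with variance at least $c(\epsilon_{n,j-1}/\epsilon_{n,j})^2\to\infty$. So the conditional means of $\cos\theta_j$ and $\cos2\theta_j$ tend to zero uniformly. Applying the strong law for bounded martingale differences twice, we obtain
  \[
    \frac8J\sum_{j=1}^J\cos(N_{n,j}/\epsilon_{n,j})\to\xi_n\quad\text{almost surely}.
  \]
  Moreover, $\|N_{n,\infty}-N_{n,j}\|_2/\epsilon_{n,j}\le C4^{-j}$, so $(N_{n,\infty}-N_{n,j})/\epsilon_{n,j}\to0$ almost surely. Hence $\chi_n(N_{n,\infty})=\xi_n$ almost surely, for every $n$.

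  It follows that $\xi_n=\vartheta(\xi_{n+1})$, that is, $\xi_n-\frac14=\frac12(\xi_{n+1}-\frac14)$. This forces $0<\xi_1-\frac14\le2^{-n}$ for all $n$, which is impossible.
\end{proof}

\begin{remark}
  We do not claim that Assumption~\ref{ass:ND} is necessary. In particular, we do not know whether it can be dropped when $K_\mu=K_\sigma$ is a scalar convolution kernel, nor whether Theorem~\ref{thm:fractional} remains sharp for $\alpha>1$. Also, Theorem~\ref{thm:occupation} gives uniform absolute continuity but not an $L^p$-bound as in \cite{Kry}, so locally unbounded drifts are not covered.
\end{remark}

\begin{thebibliography}{ACLP21}

\bibitem[AAS25]{AAS} E.~Abi Jaber, A.~Alfonsi and G.~Szulda, \emph{Weak solutions of stochastic Volterra equations in convex domains with general kernels}, arXiv:2506.04911 (2025).

\bibitem[ACLP21]{ACLP} E.~Abi Jaber, C.~Cuchiero, M.~Larsson and S.~Pulido, \emph{A weak solution theory for stochastic Volterra equations of convolution type}, Ann. Appl. Probab. \textbf{31} (2021), 2924--2952.

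\bibitem[ALP19]{ALP} E.~Abi Jaber, M.~Larsson and S.~Pulido, \emph{Affine Volterra processes}, Ann. Appl. Probab. \textbf{29} (2019), 3155--3200.

\bibitem[BP26]{BP} M.~Bergerhausen and D.~J. Pr\"omel, \emph{Weak solutions to distribution-dependent stochastic Volterra equations}, arXiv:2604.24390 (2026).

\bibitem[Bil99]{Bil} P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem[DR16]{DR} G.~De Philippis and F.~Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.

\bibitem[FK81]{FK} E.~B. Fabes and C.~E. Kenig, \emph{Examples of singular parabolic measures and singular transition probability densities}, Duke Math. J. \textbf{48} (1981), 845--856.

\bibitem[FKP91]{FKP} R.~Fefferman, C.~E. Kenig and J.~Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. \textbf{134} (1991), 65--124.

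\bibitem[Fri24]{Fri} M.~Friesen, \emph{Regular occupation measures of Volterra processes}, arXiv:2404.05381 (2024).

\bibitem[Ham23]{Ham} Y.~Hamaguchi, \emph{Weak well-posedness of stochastic Volterra equations with completely monotone kernels and non-degenerate noise}, arXiv:2310.16030 (2023).

\bibitem[Kal02]{Kal} O.~Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

\bibitem[KS91]{KS} I.~Karatzas and S.~E. Shreve, \emph{Brownian motion and stochastic calculus}, 2nd ed., Springer, 1991.

\bibitem[Kry80]{Kry} N.~V. Krylov, \emph{Controlled diffusion processes}, Springer, 1980.

\bibitem[NO02]{NO} D.~Nualart and Y.~Ouknine, \emph{Regularization of differential equations by fractional noise}, Stochastic Process. Appl. \textbf{102} (2002), 103--116.

\bibitem[PS22]{PS} D.~J. Pr\"omel and D.~Scheffels, \emph{On the existence of weak solutions to stochastic Volterra equations}, arXiv:2207.01367 (2022).

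\bibitem[SY78]{SY} C.~Stricker and M.~Yor, \emph{Calcul stochastique d\'ependant d'un param\`etre}, Z. Wahrsch. Verw. Gebiete \textbf{45} (1978), 109--133.

\bibitem[Tal87]{Tal} M.~Talagrand, \emph{Regularity of Gaussian processes}, Acta Math. \textbf{159} (1987), 99--149.

\bibitem[Tsi75]{Tsi} B.~S. Tsirelson, \emph{An example of a stochastic differential equation having no strong solution}, Theory Probab. Appl. \textbf{20} (1975), 416--418.

\bibitem[Ver18]{Ver} R.~Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
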